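# Inflection Point and Gravitino Mass from a Cubic No-Scale Superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the no-scale model of sgoldstino inflation proposed by Pallis, a quartic coupling in the Kähler potential is tuned to about $10^{-6}$ and the field is assumed to start near the inflection point. We remove both requirements by replacing that coupling with one cubic term in the superpotential. The potential is then the same elementary function for every Kähler geometry. It has a SUSY-breaking de Sitter vacuum, and an inflationary inflection point for every small value of the new coupling $\lambda$. Homogeneous solutions starting on a half-line of field values, with kinetic energy up to the potential energy, reach this point in slow roll. Current data allow $\lambda$ to vary by a factor of three. The model predicts $r\simeq(2.1-2.8)\cdot10^{-3}$, a running $a_{\rm s}\simeq-3r/8$ and $m_{3/2}\simeq(1.4-2.3)\cdot10^{15}$ GeV. With sequestered matter, the tree-level gaugino masses can lie at $H^2/m_{3/2}$, within the range of high-scale SUSY.

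## 1. Outline

Refs. [1, 2] obtain inflation, *supersymmetry* (SUSY) breaking and *dark energy* (DE) from one chiral superfield $Z$ of *supergravity* (SUGRA). There, *inflection-point inflation* (IPI) occurs only if a coupling $k$ lies within $\delta k\simeq3\cdot10^{-6}$ of a critical value $k_0\simeq0.4$. How the field arrives at the inflection point is left open. We construct a model with the same field content which has neither problem.

In Sec. 2 we recall the no-scale superpotentials with *de Sitter* (dS) vacua and identify a deformation which produces an inflection point automatically. The model is solved in Sec. 3 and coupled to the *minimal SUSY standard model* (MSSM) in Sec. 4. In Sec. 5 we study the onset, observables and stability of IPI. Sec. 6 compares the model with data and with Ref. [1], and Sec. 7 lists our conclusions and the remaining limitations.

We set $m_{\rm P}=2.4\cdot10^{18}$ GeV to unity and use 1 EeV $=10^9$ GeV. A subscript $,\chi$ denotes a derivative with respect to $\chi$. All our numbers are evaluations of the closed formulae below.

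## 2. From dS Flat Directions to Inflection Points

### 2.1 No-Scale Building Blocks

Let the Kähler potential $K$ be real analytic and invariant under $Z\leftrightarrow Z^*$, and let the superpotential $W$ be real for real $Z$. The line $Z=Z^*=z$ is then a geodesic and a consistent truncation. On it we introduce the canonical field $\phi$ and define

$$
y=\ln u=\sqrt{3/2}\,\phi=\pm\int dz\sqrt{3K_{ZZ^*}},\qquad W_0^\pm=m\,e^{-K(z,z)/2}\,u^{\pm1}.\tag{2.1}
$$

Both $u$ and $W_0^\pm$ are continued holomorphically off the line.

The field-dependent gravitino mass is $|\mathcal M|$, where $\mathcal M=e^{K/2}W$. Since $K_{,Z}=\frac12\,dK(z,z)/dz$ on the line, the SUGRA potential reduces to

$$
V=2\mathcal M_{,\phi}^2-3\mathcal M^2=3\left(\mathcal M_{,y}^2-\mathcal M^2\right).\tag{2.2}
$$

Thus $W_0^\pm$ give $V=0$, while $W_0^+-C_\Lambda W_0^-$ gives the dS flat direction $V=12C_\Lambda m^2$ [3, 4, 5].

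Table 1 shows two examples, for both of which the line covers $0<u<\infty$. We denote the curvature by $\mathcal R=-K^{ZZ^*}\partial_Z\partial_{Z^*}\ln K_{ZZ^*}$.

| Geometry | $K$ | $u$ | $W_0^-/m$ | $\mathcal R$ |
|---|---|---|---|---|
| Hyperbolic | $-N\ln\left(1-\frac{Z+Z^*}{2}\right)$ | $\omega^{\sqrt{3N}/2}$ | $\omega^{(N-\sqrt{3N})/2}$ | $-2/N$ |
| Flat | $ZZ^*$ | $e^{\sqrt3Z}$ | $e^{-\sqrt3Z-Z^2/2}$ | $0$ |

*Table 1: Two undeformed geometries, with $\omega=1-Z$. The first is that of Ref. [1] at $k=0$.*

### 2.2 Polynomial Deformations

Take $W=W_0^-P(u)$, so that $\mathcal M=mP/u$. With a prime denoting $d/du$, we have $\mathcal M_{,y}+\mathcal M=mP'$. Eq. (2.2) therefore factorizes:

$$
V=3m^2P'\left(P'-2P/u\right).\tag{2.3}
$$

For $P=-p_0+p_1u+p_2u^2$ with $p_0,p_2>0$, this gives exactly

$$
V=3m^2\left[4p_0p_2-p_1^2-4p_1\sqrt{p_0p_2}\,\sinh(y-y_0)\right],\qquad e^{y_0}=\sqrt{p_0/p_2}.\tag{2.4}
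$$

This is the mechanism we exploit. The non-constant part of $V$ is odd about $y_0$, so $V_{,\phi\phi}$ vanishes there for any coefficients. The slope at $y_0$ is proportional to the single coefficient $p_1$. It is small when $p_1$ is small, without any cancellation between parameters. A cubic term in $P$ then supplies the vacuum.

### 2.3 Relation to Earlier Work

Deformations of the dS flat direction, and a factorization equivalent to Eq. (2.3), are due to Roest and Scalisi [3]. Their inflationary model ends in a SUSY vacuum, and Ref. [7] uplifts such models with a nilpotent superfield. Uplifting with one superfield is known to favor a heavy gravitino [8].

Ferrara and Roest [6] showed that any non-negative $V$ can be realized with any vacuum gravitino mass, by solving Eq. (2.2) for $\mathcal M$. Their explicit superpotentials are not polynomial, give $n_{\rm s}\simeq1-2/N_\star$ and do not fix $m_{3/2}$ from the data. Other sgoldstino models use a tuned inflection point [9] or an additional vector multiplet [10]. A plateau bounded by a falling and a rising exponential is familiar from models with more fields [11].

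The new element here is that a four-term superpotential generates this shape and the SUSY-breaking vacuum together. As a result, the spectral index determines the gravitino mass.

## 3. DE and Inflection Point from a Cubic Term

We keep $K$ undeformed and choose

$$
\boxed{\,W=W_0^+-C_\Lambda W_0^-+\lambda\,W_0^-\,(u-1)^3\,}\tag{3.1}
$$

with $\lambda>0$ and $0\le C_\Lambda<1$. This corresponds to $P=u^2-C_\Lambda+\lambda(u-1)^3$. For the hyperbolic geometry with $N=48$, $W$ is a polynomial in $Z$:

$$
K=-48\ln\left(1-\tfrac{Z+Z^*}{2}\right),\qquad W=m\,\omega^{18}\left[\omega^{12}-C_\Lambda+\lambda(\omega^6-1)^3\right].\tag{3.2}
$$

Eq. (3.1) hides no relation among the coefficients. Start from any $P=-p_0+p_1u+p_2u^2+p_3u^3$ with $p_1,p_2,p_3>0$. Shifting the origin of $\phi$ rescales $u$, so we can set $p_1=3p_3$. Rescaling $m$ sets $p_2+3p_3=1$. We then recover Eq. (3.1) with $\lambda=p_3$ and $C_\Lambda=p_0-p_3$. The only relation we impose is the smallness of $C_\Lambda$, which is the usual tuning of the cosmological constant.

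**(a) The potential.** We have $P'=2u+3\lambda(1-u)^2$ and $uP'-2P=2C_\Lambda+\lambda(1-u)^2(2+u)$. Hence, for every $K$,

$$
V=6m^2\left[1+\frac{3\lambda}{2}\frac{(1-u)^2}{u}\right]\left[2C_\Lambda+\lambda(1-u)^2(2+u)\right].\tag{3.3}
$$

**(b) The vacuum.** Both brackets are non-negative, decrease for $u<1$ and increase for $u>1$. The only critical point on the line is therefore the minimum $u=1$. There

$$
\langle V\rangle=12C_\Lambda m^2,\qquad m_{3/2}=m(1-C_\Lambda),\qquad m_z^2=V_{,\phi\phi}=54\lambda m^2(1+C_\Lambda).\tag{3.4}
$$

SUSY is broken, since $\mathcal M_{,y}=m(1+C_\Lambda)\ne0$ at this point. The DE density is fixed by $C_\Lambda$ alone, as in Ref. [1], and requires $C_\Lambda\sim10^{-115}$. From now on we set $C_\Lambda=0$.

**(c) The inflection point.** With $V_0=12\lambda m^2$, Eq. (3.3) becomes

$$
\frac{V}{V_0}=1-\frac32\left(u-\frac\lambda u\right)+\frac{u^3}{2}+\frac{3\lambda}{4}\left(-7+8u-2u^2-2u^3+u^4\right).\tag{3.5}
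$$

For every $\lambda\ll1$ there is an inflection point at $u\simeq\sqrt\lambda$, with $V\simeq V_0$ and $V_{,y}/V\simeq-3\sqrt\lambda$. To leading order it coincides with the zero of $\mathcal M$. In the language of Ref. [1], the critical coupling is now zero.

**(d) The transverse mass.** Let $\theta$ be the canonical field normal to the line, and define $D=V_{,\phi}/(2\mathcal M_{,\phi})$. The mass sum rule for one superfield, Eq. (10) of Ref. [6], reads

$$
m_\theta^2+V_{,\phi\phi}=4\mathcal M^2+4\mathcal R\mathcal M_{,\phi}^2+8\mathcal MD+2D^2.\tag{3.6}
$$

Differentiating Eq. (2.2) gives $D=3(\mathcal M_{,yy}-\mathcal M)=-9\lambda m(1-u^2)$. A second differentiation gives $V_{,\phi\phi}=D^2+3\mathcal MD+54\lambda mu^2\mathcal M_{,y}$. Therefore

$$
m_\theta^2=(4+6\mathcal R)\mathcal M^2+2\mathcal RV+\Delta,\qquad \Delta=D^2+5\mathcal MD-54\lambda mu^2\mathcal M_{,y}.\tag{3.7}
$$

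At the vacuum, $m_\theta^2=(4+6\mathcal R-54\lambda)m_{3/2}^2$. The vacuum is thus locally stable for $\mathcal R>-2/3+9\lambda$, with no stabilizing term in $K$.

Away from the vacuum, $\Delta$ remains small:

$$
|\Delta|\le25\sqrt\lambda\,(\mathcal M^2+\lambda m^2)\qquad\text{for }0<u\le1,\ \lambda\le10^{-4}.\tag{3.8}
$$

To see this, put $\rho=\mathcal M/m=u-\lambda(1-u)^3/u$. Then $u\le|\rho|+\sqrt\lambda$ and $0<\rho_{,y}\le u+\lambda/u$, so $u^2\rho_{,y}\le2\rho^2+3\lambda$. It follows that

$$
|\Delta|/m^2\le45\lambda|\rho|+108\lambda\rho^2+243\lambda^2\le\left(22.5\sqrt\lambda+243\lambda\right)(\rho^2+\lambda),
$$

which implies Eq. (3.8). For $u$ of order one, $\Delta=O(\lambda m^2)$ directly.

## 4. Soft Terms and High-Scale MSSM

We shall find $m_{3/2}\sim10^{15}$ GeV. The matter couplings of Ref. [1] would give soft masses of that size, too large for the observed Higgs mass. We therefore sequester the matter fields $\Phi_\alpha$, as in almost no-scale models [12].

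In the Kähler frame where $W_0^+$ is constant, $\widehat K=K+\ln|W_0^+/m|^2$ and $\widehat W=mP/u^2$. We take

$$
K_{\rm tot}=-3\ln\Big(e^{-\widehat K/3}-\tfrac13\sum_\alpha|\Phi_\alpha|^2\Big),\qquad W_{\rm tot}=\widehat W+W_{\rm MSSM},\tag{4.1}
$$

with a free $\mu$ parameter in $W_{\rm MSSM}$.

The cubic term leaves $\widehat W_{,Z}=0$ at the vacuum, so $F^Z\widehat K_{,Z}=3m_{3/2}$. The matter metric is $\widetilde K=e^{\widehat K/3}$. The standard formulae [13] then give

$$
\begin{aligned}
\widetilde m^2&=m_{3/2}^2+V-|F^Z|^2\partial_Z\partial_{Z^*}\ln\widetilde K=2V/3,\\
A&=F^Z\partial_Z\big(\widehat K-3\ln\widetilde K\big)=0,\\
B&=F^Z\partial_Z\big(\widehat K-2\ln\widetilde K\big)-m_{3/2}=0.
\end{aligned}\tag{4.2}
$$

The scalar masses vanish at the vacuum. During IPI they equal $2H^2$ and keep $\Phi_\alpha$ at the origin, provided that $\mu\ll H$.

We assume that the gauge-kinetic functions depend on $Z$ at the same order in $\lambda$ as $\widehat W$ does:

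$$
f_{\rm a}=g_{\rm a}^{-2}\left[1+c_{\rm a}\lambda(u-1)\right],\qquad c_{\rm a}=O(1).\tag{4.3}
$$

On the line $e^{\widehat K}=u^2$, so $F^Z\partial_Z\ln u=F^Z\widehat K_{,Z}=3m_{3/2}$. With $H_0^2=V_0/3=4\lambda m^2$, the gaugino masses take the seesaw form

$$
|M_{\rm a}|=\frac32|c_{\rm a}|\lambda\,m_{3/2}=\frac38|c_{\rm a}|\frac{H_0^2}{m_{3/2}}.\tag{4.4}
$$

Renormalization-group running generates scalar masses of similar order. The values in Sec. 6 give $|M_{\rm a}|\simeq(20-45)|c_{\rm a}|$ EeV. This lies inside the range $3-300$ EeV which Ref. [1] extracts from the Higgs mass [14] for a degenerate spectrum.

Eq. (4.4) is a tree-level result. Gravitational loops with cutoff $\Lambda$ are estimated to add scalar masses of order $m_{3/2}\Lambda/4\pi\sim90\,(\Lambda/m_{3/2})$ EeV. Staying in the above range requires $\Lambda$ to be at most a few times $m_{3/2}$, or further suppression from the ultraviolet completion.

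## 5. Inflection-Point Inflation

The evolution along the line is governed by the logarithmic slope

$$
\sigma=-\frac{V_{,y}}{V}=\frac{3u(1+u)}{(1-u)(2+u)}+\frac{3\lambda(1-u^2)}{2u+3\lambda(1-u)^2}.\tag{5.1}
$$

As $u\to0$ we have $\sigma\to1$. The potential behind the inflection point is then proportional to $e^{-\sqrt{3/2}\,\phi}$, which is shallow enough to support accelerated expansion. This is what prevents an overshoot.

### 5.1 Reaching the Inflection Point

Let $\tau=\ln a$ and $p=\frac23\,y_{,\tau}$. The homogeneous equations in a flat universe are, exactly,

$$
y_{,\tau}=\tfrac32p,\qquad p_{,\tau}=-3\left(1-p^2/4\right)(p-\sigma).\tag{5.2}
$$

The kinetic energy is a fraction $p^2/4$ of the total, and slow roll means $p\simeq\sigma$. We prove the following statement.

*Let $\lambda\le10^{-4}$. Every solution of Eq. (5.2) which starts at $u\le u_1=\sqrt\lambda/12$, with kinetic energy not exceeding $V$, reaches $u=\sqrt\lambda$. At that point*

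$$
|p/\sigma-1|\le9\sqrt\lambda.\tag{5.3}
$$

For $u\le\sqrt\lambda\le10^{-2}$, both terms in Eq. (5.1) are positive, and their logarithmic derivatives with respect to $y$ are at most $1.1$ in modulus. Thus

$$
|\sigma_{,y}|\le1.1\,\sigma,\qquad 0<\sigma\le\min\left(1.1,\ 1.53u+1.5\lambda/u\right).\tag{5.4}
$$

The proof has three steps.

**(a) Arrival at $u_1$.** Initially $|p|\le\sqrt2$, and this persists because $0<\sigma<\sqrt2$. On $0<u\le\sqrt\lambda$ the function $\sigma$ has a positive lower bound. By Eq. (5.2), $p$ therefore becomes positive in finite time and then stays bounded away from zero. The solution passes $u_1$, reaches $\sqrt\lambda$, and can be parameterized by $y$ between these points.

**(b) Loss of kinetic energy.** For $u_1\le u\le\sqrt\lambda$, Eq. (5.4) gives $\sigma<0.19$. On the curve $p=2\sigma$ we find

$$
(p-2\sigma)_{,y}=-(1-\sigma^2)-2\sigma_{,y}<0,
$$

so a solution which is below this curve stays below it.

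Above the curve, $q={\rm artanh}(p/2)$ obeys $q_{,y}=-(1-\sigma/p)\le-1/2$. Since $q\le\ln(1+\sqrt2)$ at $u_1$, the solution reaches the curve by $u=(1+\sqrt2)^2u_1<\sqrt\lambda/2$.

**(c) Relaxation.** For $\sqrt\lambda/2\le u\le\sqrt\lambda$ we have $\sigma<3.8\sqrt\lambda$. By step (b), $s=p/\sigma$ lies in $[0,2]$. It obeys

$$
s_{,\tau}=-3(1-p^2/4)(s-1)-\tfrac32s^2\sigma_{,y}.
$$

The damping rate exceeds $2.99$ and the last term is smaller than $25.1\sqrt\lambda$ in modulus. Crossing the interval takes

$$
\Delta\tau\ge\frac{\ln2}{3\cdot3.8\sqrt\lambda}>\frac{0.06}{\sqrt\lambda}.
$$

Hence $|s-1|\le8.4\sqrt\lambda+e^{-0.17/\sqrt\lambda}\le9\sqrt\lambda$, which is Eq. (5.3).

The admissible initial field values form a half-line. Even the part on which $|\mathcal M|$ stays below its vacuum value, $\lambda\lesssim u\le u_1$, has canonical length about $2.5\,m_{\rm P}$ for $\lambda=1.35\cdot10^{-5}$.

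### 5.2 Inflationary Observables

We now use the slow-roll approximation, as in Ref. [1].

**(a) The slow-roll parameters.** They are $\epsilon=3\sigma^2/4$ and $\eta=3(\sigma^2-\sigma_{,y})/2$. Inflation ends at $\epsilon=1$, which gives $u_{\rm f}+u_{\rm f}^2\simeq0.556$, or $u_{\rm f}\simeq0.398$. For $\sqrt\lambda\le u\le u_{\rm f}$, Eq. (5.1) has the expansion

$$
\sigma=\frac32\left(u+\frac\lambda u\right)\left[1+\frac32\left(u-\frac\lambda u\right)+O(u^2)\right].\tag{5.5}
$$

Write $u=\sqrt\lambda\cot(x/2)$, so that the inflection point is at $x=\pi/2$. To leading order,

$$
\sigma=\sigma_{,yy}=\frac{3\sqrt\lambda}{\sin x},\qquad\sigma_{,y}=3\sqrt\lambda\cot x,\qquad\frac{\mathcal M}{H}=\cot x.\tag{5.6}
$$

**(b) The number of e-foldings.** We need $N_\star=\frac23\int_{u_\star}^{u_{\rm f}}du/(u\sigma)$, where a star refers to the pivot scale. Eq. (5.5) fixes the terms of the integrand which are large at small $u$. The bounded remainder can be evaluated at $\lambda=0$, with an error $O(\sqrt\lambda)$ in $N_\star$. This gives

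$$
\frac1{u\sigma}\simeq\frac{2}{3(u^2+\lambda)}-\frac{u^2-\lambda}{u(u^2+\lambda)}+\frac{2}{3(1+u)}.
$$

Integrating, we obtain

$$
\widehat N\equiv\frac{2x_\star}{9\sqrt\lambda}\simeq N_\star+\frac23\ln\frac{9\widehat N\sin x_\star}{4x_\star}+0.35.\tag{5.7}
$$

The constant is $\frac23\left[2/(3u_{\rm f})+\ln u_{\rm f}-\frac23\ln(1+u_{\rm f})\right]$.

**(c) The amplitude.** We have $A_{\rm s}=V/(24\pi^2\epsilon)=2m^2\sin^2x_\star/(27\pi^2)$, in which $\lambda$ has cancelled. For $A_{\rm s}=2.1\cdot10^{-9}$ [15],

$$
\boxed{\,m_{3/2}=\frac{\pi\sqrt{27A_{\rm s}/2}}{\sin x_\star}\simeq\frac{1.27\cdot10^{15}~{\rm GeV}}{\sin x_\star}\,}\tag{5.8}
$$

**(d) The spectral index, its running and the tensor-to-scalar ratio.** At leading order $n_{\rm s}-1=-3\sigma_{,y}$, $r=12\sigma^2$ and $d/d\ln k=\frac32\sigma\,d/dy$. Therefore

$$
n_{\rm s}=1-\frac{2x_\star\cot x_\star}{\widehat N},\qquad r=\frac{16\,x_\star^2}{3\widehat N^2\sin^2x_\star},\qquad a_{\rm s}=-\frac38r.\tag{5.9}
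$$

These relations imply $\cos^2x_\star=4(1-n_{\rm s})^2/(3r)$. Eq. (5.8) thus expresses $m_{3/2}$ through $A_{\rm s}$, $n_{\rm s}$ and $r$, independently of the geometry and of reheating.

The omitted terms are of higher order in $1/\widehat N$, up to logarithms. We estimate them at $(1-2)\cdot10^{-3}$ in $n_{\rm s}$ and below about ten percent in $r$ and $a_{\rm s}$.

### 5.3 Stability of the Trajectory

The trajectory is a geodesic, so $\delta\theta$ does not source the curvature perturbation at linear order. Its effective mass squared is $M_\theta^2=m_\theta^2+\mathcal R\dot\phi^2$ [16]. Using Eq. (3.7) and $2V+\dot\phi^2=6H^2$, we find

$$
M_\theta^2=(4+6\mathcal R)\mathcal M^2+6\mathcal RH^2+\Delta.\tag{5.10}
$$

For $\mathcal R\ge0$, Eq. (3.8) limits any negative value of $M_\theta^2$ to $O(\sqrt\lambda)H^2$.

For $\mathcal R=-2/N$ with $N>3$, there is a tachyonic window $|\cot x|<h_c=\sqrt{3/(N-3)}$ around the inflection point – cf. Ref. [3]. Inside it,

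$$
\frac{|M_\theta^2|}{H^2}\simeq\frac{12}{N}\left(1-\frac{\cot^2x}{h_c^2}\right).
$$

A superhorizon mode has a growth rate $\gamma=(\ln\delta\theta)_{,\tau}$ which obeys $\gamma_{,\tau}+3\gamma\le|M_\theta^2|/H^2$ there. Moreover $|d\tau|=2|dx|/(9\sqrt\lambda)$ and $|dx|\le|d\cot x|$. The total amplification $\mathcal A$ therefore satisfies

$$
\ln\mathcal A\lesssim\int\frac{|M_\theta^2|}{3H^2}\,d\tau\le\frac{32\,h_c}{27N\sqrt\lambda}.\tag{5.11}
$$

For $\lambda=1.35\cdot10^{-5}$ this bound is $1.7$ for $N=48$ and $4.2$ for $N=27$. Fluctuations of size $H/2\pi\sim10^{-6}$ then remain very small, and the observable scales leave the horizon after the window. For $N=48$ we find $M_\theta^2\simeq2.3H^2$ at the pivot scale. The mass grows afterwards, so $\delta\theta$ decays.

For $N=12$ the bound is too weak to be useful. We therefore restrict ourselves to $N\ge27$ or $\mathcal R\ge0$.

### 5.4 Sgoldstino Decay

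Since $m_z=\sqrt{54\lambda}\,m_{3/2}\ll m_{3/2},\,m_\theta$, the inflaton cannot decay into gravitinos or into $\theta$. Both channels are open for part of the parameter space of Ref. [1].

The inflaton couples to sequestered matter through $\phi\,T^\mu{}_\mu/\sqrt6$. The trace anomaly induces decays into gauge bosons – cf. Ref. [17] – with

$$
\Gamma\simeq\sum_{\rm a}\frac{n_{\rm a}b_{\rm a}^2\alpha_{\rm a}^2}{1536\pi^3}\,m_z^3.\tag{5.12}
$$

Here $n_{\rm a}=(1,3,8)$ counts the gauge bosons and $b_{\rm a}=(33/5,1,-3)$. For $\alpha_{\rm a}\simeq1/36$ we estimate a reheating temperature $T_{\rm rh}\sim10^8$ GeV.

The relation $N_\star\simeq61+\frac16\ln(\pi V_0T_{\rm rh}^2)$ of Ref. [1] gives $N_\star\simeq49-51$ for $T_{\rm rh}=10^8-10^{10}$ GeV. We take $N_\star=50$. Eq. (5.7) then gives $\widehat N\simeq53.4$ throughout the range of interest.

## 6. Results

Once $C_\Lambda$ is fixed by DE and $m$ by $A_{\rm s}$, only $\lambda$ is left. The combination of Planck, ACT, SPT and BICEP/Keck gives $n_{\rm s}=0.9682\pm0.0032$. Adding DESI gives $n_{\rm s}=0.9728\pm0.0029$ and $r<0.035$ [18]. Table 2 shows the two central values and the two ends of the second $2\sigma$ interval.

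| $n_{\rm s}$ | 0.9670 | 0.9682 | 0.9728 | 0.9786 |
|---|---|---|---|---|
| $x_\star$ | 0.59 | 0.66 | 0.88 | 1.09 |
| $\lambda/10^{-5}$ | 0.60 | 0.76 | 1.35 | 2.05 |
| $r/10^{-3}$ | 2.1 | 2.2 | 2.4 | 2.8 |
| $-a_{\rm s}/10^{-3}$ | 0.79 | 0.81 | 0.92 | 1.06 |
| $m_{3/2}/10^{15}$ GeV | 2.3 | 2.1 | 1.6 | 1.4 |
| $H_0/10^{13}$ GeV | 1.1 | 1.1 | 1.2 | 1.3 |
| $m_z/10^{13}$ GeV | 4.1 | 4.2 | 4.4 | 4.8 |
| $M_{\rm a}/c_{\rm a}$ (EeV) | 21 | 24 | 33 | 44 |

*Table 2: Predictions for $N_\star=50$. They are the same for all the geometries admitted in Sec. 5.3.*

**(a) Tuning.** The allowed values of $\lambda$ span a factor $3.4$. A direct comparison with Ref. [1] uses the duration of IPI.

In Ref. [1] the duration scales as $\delta k^{-1/2}$. Its logarithmic derivative with respect to $k$ has modulus $k/(2\delta k)\simeq6\cdot10^4$.

Here, by Eq. (2.4), it scales as $\sqrt{p_0p_2}/p_1\propto\lambda^{-1/2}$. The logarithmic derivatives with respect to the coefficients of $W$ are at most one in modulus. The coupling $\lambda$ is small, but it is a superpotential coefficient and is protected by the non-renormalization theorem.

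**(b) Corrections to $K$.** As in Ref. [1], we assume the no-scale matching of $K$ and $W_0^\pm$. A small mismatch of their exponents, or a quadratically divergent loop, adds a term $\delta V=b\mathcal M^2$.

For any model obeying Eq. (2.2), $(\mathcal M^2)_{,\phi\phi}=V+6\mathcal M^2+\mathcal MD$. Up to slow-roll corrections, this gives

$$
\delta\eta=b\left(1+2\mathcal M^2/H^2\right).\tag{6.1}
$$

The bracket is at least one in every such model, and ours is $2.4$ for $n_{\rm s}=0.9728$. In the plateau examples of Refs. [3, 6], $|\mathcal M|$ grows away from the vacuum and the bracket grows as $e^{\sqrt6|\phi|}$.

The stronger requirement here comes from the vacuum. The correction stays below $V_0$ up to $u\simeq1$ if $|b|\lesssim12\lambda\simeq2\cdot10^{-4}$. This is an upper bound rather than a tuning to a special value, although $C_\Lambda$ must be readjusted. The remaining one-loop term is about $12m_{3/2}^4/(64\pi^2)\sim10^{-4}V_0$ times a logarithm, and is negligible.

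**(c) Tests.** The value of $r$ is more than four orders of magnitude above that of Ref. [1]. It is comparable to the sensitivity $\sigma(r)\simeq10^{-3}$ expected in the next decade [18]. Since Eq. (5.9) gives $r\ge16/(3\widehat N^2)\simeq1.9\cdot10^{-3}$, the model can be excluded by an upper limit alone. The running is about a third of that in Ref. [1], and lies $1.3\sigma$ from the measured $a_{\rm s}=0.0054\pm0.0050$ [19].

## 7. Conclusions

One cubic term added to the no-scale dS superpotential, with the Kähler potential left undeformed, gives:

- A locally stable SUSY-breaking dS vacuum, with the potential known exactly along the real line.
- An inflection point for every small coupling. The sensitivity of IPI to the coupling falls from about $6\cdot10^4$ to order one.
- A proof that homogeneous solutions from a half-line of initial field values reach this point in slow roll.
- Agreement with the current $n_{\rm s}$, together with the predictions $a_{\rm s}\simeq-3r/8$, $r\simeq(2.1-2.8)\cdot10^{-3}$ and $m_{3/2}\simeq(1.4-2.3)\cdot10^{15}$ GeV.

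The following points remain open or represent a cost relative to Ref. [1]:

- The cosmological constant is still tuned.
- Compatibility with the Higgs mass relies on Eqs. (4.1) and (4.3), and on small gravitational loop corrections to the scalar masses.
- The canonical field travels about $3\,m_{\rm P}$ during observable inflation, although $0<z<1$ in the model of Eq. (3.2).
- Transverse stability is established only near the real line. We have not analyzed large initial values of $\theta$, inhomogeneous initial data, or tunneling to possible anti-de Sitter extrema off the line.
- Dark matter and baryogenesis are not addressed. A stable superpartner at the EeV scale would probably be overproduced, which points to broken R parity.
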